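\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\F}{\mathbf F_q}
\newcommand{\K}{\overline{K}_c}
\newcommand{\R}{\mathcal R}
\newcommand{\RH}{\widehat{\mathcal R}}
\newcommand{\D}{\mathcal D}
\newcommand{\DF}{\widehat{\mathcal D}}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\diag}{diag}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem{teo}{Theorem}
\begin{document}
\pagestyle{plain}
\title{Convergence and Divergence of Formal Solutions of
Differential Equations for $\F$-Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Kochubei asserts that all formal power series solutions of
singular differential equations with Carlitz derivatives converge. We show
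that this is false in general, and find the necessary and sufficient
condition under which it holds, both for equations and for systems. A
Newton polygon gives the exact Gevrey orders of the divergent solutions and
their number modulo convergent series. Every formal solution is the
asymptotic expansion of an actual one. For strongly nonlinear equations
over a field with residue field $\F$ we prove, with no non-degeneracy
assumption, that exactly three types of growth occur.
\end{abstract}

\section{INTRODUCTION}

Let $K=\F((x))$, with the absolute value normalized by $|x|=q^{-1}$, and
let $\K$ be the completed algebraic closure of $K$. Analysis of $\F$-linear
functions over $\K$ rests on the operators
$$
\tau u=u^q,\qquad (\sigma u)(t)=u(xt),\qquad d=\tau^{-1}(\sigma -x).
$$
The difference operator $\sigma-x$ goes back to Carlitz \cite{C}, and $d$
is called the Carlitz derivative.

Kochubei \cite{K1} began the general study of the equations
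\begin{equation}\label{eq}
\sum_{j=0}^mA_j(\tau )d^ju=f,
\end{equation}
where the $A_j$ and $f$ are $\F$-linear series converging near the origin.
They are the counterparts of linear differential equations, and we call
them linear. The main result of \cite{K1}, Theorem 2, states that every
formal solution $u=\sum u_nt^{q^n}$ of \eqref{eq} has a positive radius of
convergence. It is repeated in \cite{K2} and as Theorem 3.2 of the survey
\cite{K4}.

This statement needs a hypothesis. The equation $\tau du+(x-\tau )u=t$,
that is $u(xt)-u(t)^q=t$, has the formal solution
\begin{equation}\label{euler}
u(t)=\sum_{n=0}^\infty \left( \frac{t}{x^{n+1}}\right)^{q^n},
\end{equation}
which diverges for every $t\ne 0$.

Our purpose is to describe the situation completely. The equation
\eqref{eq} can be rewritten as $\sum_jB_j(\tau )\sigma^ju=f$. We prove
(Theorem \ref{T1}) that all formal solutions converge, for all $f$, if and
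only if the first non-zero coefficient $B_j$ has the least order in $\tau$
among all the coefficients. In general, the difference of these two orders
is the dimension of the space of formal solutions, with $f$ varying, modulo
convergent series. Each divergent solution has an exact Gevrey order, given
by a slope of a Newton polygon, and an exact type. These results extend to
systems of any size (Theorem \ref{T2}).

One part of the assertion of \cite{K1} survives with no hypothesis at all:
every formal solution of a linear system is the asymptotic expansion of a
continuous $\F$-linear solution on a full neighbourhood of the singular
point (Theorem \ref{T3}).

Finally, we consider arbitrary equations in one unknown built from
$u,du,d^2u,\ldots$ and convergent series by finitely many additions and
compositions. Such strongly nonlinear equations were introduced in
\cite{K3}, where convergence was proved for first order equations resolved
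with respect to $du$ and for certain implicit functions. We show (Theorem
\ref{T4}) that over $K$, and over any extension in $\K$ with residue field
$\F$, a formal solution either converges, or $\log |u_n|$ has exactly the
order $nq^n$, or exactly the order $q^{(1+\rho )n}$ with a rational
$\rho>0$. All these cases occur. Over a complete field with a larger
residue field no estimate of any kind holds.

Our models are the index theorems of Malgrange \cite{M1} and Ramis
\cite{R}, the Maillet--Malgrange theorem \cite{Ma,M2}, and the asymptotic
existence theorem \cite{W} for equations over $\mathbb C$. The closest
non-Archimedean results concern $q$-difference equations. They are due to
B\'ezivin and Boutabaa \cite{BB} in the linear case and to Di Vizio
\cite{DV} in the nonlinear one. One may regard \eqref{eq} as a nonlinear
difference equation for the shift $t\mapsto xt$. However, whenever
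divergence is possible, the partial derivative assumed to be non-zero in
the main theorem of \cite{DV} vanishes identically. The special role of the
value $-x$ of the operator $\tau d$, that is of the value $0$ of $\sigma$,
was noticed in other problems by Kochubei \cite{K2,K5}.

\section{GROWTH OF COEFFICIENTS}

All logarithms are to the base $q$, and $v(z)=-\log |z|$, so that
$v(z)\in \mathbf Q$ for $0\ne z\in \K$. The letter $c$ stands for positive
constants, which may change from line to line.

Let $\DF$ be the ring, under addition and composition, of formal series
$u=\sum_{n\ge n_0}u_nt^{q^n}$ with $n_0\in \mathbf Z$, $u_n\in \K$. It is
an $\F$-algebra. The order $\ord u$ is the least $n$ with $u_n\ne 0$, and
$\RH$ is the subring of series of order $\ge 0$. An operator series
$A(\tau )=\sum a_i\tau^i$ is identified with $A=\sum a_it^{q^i}$, so that
$A(\tau )u=A\circ u$. By a formal solution we mean one in $\RH$.

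We work with the {\it reduced coefficients} $\tilde u_n=u_n^{q^{-n}}$. Thus
$u=\sum (\tilde u_nt)^{q^n}$, and
\begin{equation}\label{comp}
\widetilde{(A\circ u)}_n=\sum_{i+l=n}\tilde A_i^{\,q^{-l}}\tilde u_l,\qquad
\widetilde{(\sigma u)}_n=x\tilde u_n.
\end{equation}
A series converges, that is has a positive radius of convergence, if and
only if its reduced coefficients are bounded. Convergent series form
subrings $\D \subset \DF$ and $\R \subset \RH$, and $\D$ is a skew field
(\cite{K3}, Sect. 2). For $u\in \RH$ we put
$$
h_n(u)=\max (1,\log |\tilde u_n|),\qquad H_n(u)=\max_{0\le l\le n}h_l(u).
$$
By \eqref{comp}, for $u,w\in \RH$,
\begin{equation}\label{H}
H_n(u+w)\le \max (H_n(u),H_n(w)),\qquad H_n(u\circ w)\le H_n(u)+H_n(w).
\end{equation}

A series has {\it Gevrey order} $s\ge 0$ if $|\tilde u_n|=O(q^{sn})$. This
is the classical notion: the coefficient of $t^N$ is bounded by
$c^NN^{sN}$. We distinguish three types of growth, in which $s,\rho >0$,
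and $\ell$ is a natural number called the step:
\begin{itemize}
\item[(A)] $u$ converges;
\item[(B$_s$)] $\max\limits_{n\le l<n+\ell }q^{-sl}|\tilde u_l|$ has a
finite positive limit as $n\to \infty$;
\item[(C$_\rho$)] $\max\limits_{n\le l<n+\ell }q^{-\rho l}\log |\tilde u_l|$
has a finite positive limit as $n\to \infty$.
\end{itemize}
In \cite{K1} the coefficients are normalized by the Carlitz factorials
$D_n$. This does not affect the types, because $|D_n|^{q^{-n}}$ has a
finite positive limit.

\subsection{{\it Model Equations}}

Let $m,\ell \ge 1$. Substitution shows that the equation
\begin{equation}\label{modB}
u(x^mt)-u(t)^{q^\ell }=t
\end{equation}
has the solution $\sum_{k\ge 0}(x^{-m(k+1)}t)^{q^{k\ell }}$, of type
(B$_{m/\ell }$). Similarly, the equation
\begin{equation}\label{modC}
u(t^{q^m})-u(t)^{q^{m+\ell }}=x^{-1}t^{q^m}
\end{equation}
has the solution $\sum_{k\ge 0}(x^{-q^{mk}}t)^{q^{k\ell }}$, of type
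(C$_{m/\ell }$). In both cases the step $\ell$ cannot be decreased.

The case $m=\ell =1$ of \eqref{modB} gives \eqref{euler}, and it shows
where the proof in \cite{K1} fails. After formula (17) of that paper (we
follow the arXiv version), the product
$$
|\Phi_n|^{-q^{i_1+\cdots +i_r}}|\Phi_{n+i_1}|^{-q^{i_2+\cdots +i_r}}\cdots
|\Phi_l|^{-1},\qquad l=n+i_1+\cdots +i_r,
$$
is estimated by $c^{q^l}$. Here the $\Phi_n$ are the eigenvalues of the
principal part of the operator. In our example $\Phi_n=x^{q^n}$, so the
product equals $q^{(r+1)q^l}$, and $r$ can be as large as $l-n$.

\subsection{{\it A Lemma on Real Sequences}}

Let $\Sigma$ be a finite non-empty set of points $(a,\lambda )$, where
$a\ge 0$ is an integer and $\lambda \in \mathbf Q$. We call $s>0$ a {\it
slope} of $\Sigma$ if $\lambda +sa$ attains its minimum on $\Sigma$ at more
than one point. The {\it length} of $s$ is the difference between the
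largest and the smallest abscissa of these points. In other words, the
Newton polygon of $\Sigma$ has a side of that width descending at the rate
$s$. All slopes are rational. Put
$$
\lambda_a=\min \{ \lambda :\ (a',\lambda )\in \Sigma ,\ a'\le a\} ,\qquad
\min \varnothing =+\infty ,
$$
and call $j\ge 0$ a {\it corner} if $\lambda_j<\lambda_{j-1}$. For a corner
$j$ we have $(j,\lambda_j)\in \Sigma$.

The next lemma takes the place of Perron's theorem on linear recurrences.
Its proof selects indices in the manner of P\'olya peaks.

\begin{lem}
Let $z_n\ge 0$ and $\eps_n\ge 0$ $(n\ge 0)$ be such that
$s=\limsup z_n/n<\infty$ and $\sum \eps_n<\infty$. Put
$Z_n=\max_{l\le n}z_l$. Suppose that for each corner $j$ and all large $n$
\begin{equation}\label{trop}
z_{n-j}-\lambda_j\le \max \Bigl\{ c+\tfrac12\max (Z_n,sn),\
\max_{0\le a\le n,\ a\ne j}(z_{n-a}-\lambda_a+\eps_{n-a})\Bigr\} .
\end{equation}
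If $s=0$, then $z_n$ is bounded. If $s>0$, then $s$ is a slope of $\Sigma$,
and $\max_{n\le l<n+\ell }(z_l-sl)$ has a finite limit, where $\ell$ is the
length of $s$.
\end{lem}

{\it Proof}. Put $y_l=z_l-sl$, $\mu_a=\lambda_a+sa$, $S=\sum \eps_n$. By
\eqref{trop} with $n=l+j$, for each corner $j$ and each large $l$ either
\begin{equation}\label{alt1}
z_l\le c+\tfrac12\max (Z_{l+j},s(l+j)),
\end{equation}
or
\begin{equation}\label{alt2}
y_{l'}+\eps_{l'}\ge y_l+\mu_a-\mu_j\quad \text{for some $a\ne j$ with }
l'=l+j-a\ge 0.
\end{equation}

1) We show that $y_l$ is bounded above. Let $j=j_-$ be the least index at
which $\mu_a$ is minimal; it is a corner. Choose $\gamma >0$ such that
$\mu_a\ge \mu_j+3\gamma$ for $a<j$. Choose $l_0$ such that the above
alternative holds for $l\ge l_0$ and $\sum_{k\ge l_0}\eps_k\le \gamma$. For
$0<\eta \le \gamma /(j+1)$ the sequence
$$
\psi_l=y_l-\eta l-\sum_{k<l}\eps_k
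$$
tends to $-\infty$. It therefore attains its maximum
$\Psi \ge \psi_0\ge 0$ at some $l$. If $l<l_0$, then $\Psi \le Z_{l_0}$.

Suppose that $l\ge l_0$. Since $\psi_{l'}\le \psi_l$, we have
$y_{l'}+\eps_{l'}<y_l$ for $l'<l$, and $y_{l'}+\eps_{l'}\le y_l+2\gamma$
for $l<l'\le l+j$. This excludes \eqref{alt2}. Hence \eqref{alt1} holds,
and
$$
\Psi +(s+\eta )l\le z_l\le c+\tfrac12\bigl( \Psi +(s+\eta )(l+j)+S\bigr) ,
$$
so that $\Psi \le 2c+(s+\eta )j+S$. In both cases $\Psi$ is bounded
independently of $\eta$. Letting $\eta \to 0$ we get $\sup y_l<\infty$.
This settles the case $s=0$.

2) From now on $s>0$, and $j=j_+$ is the greatest index at which $\mu_a$ is
minimal; it is also a corner. By 1), the inequality \eqref{alt1} implies
\begin{equation}\label{alt3}
y_l\le c-sl/2.
\end{equation}
Since $\mu_a/a\to s$, we can fix $\eta \in (0,s/2]$ such that
$$
\mu_a-\mu_j\ge 3\eta (a-j)\quad \text{for }a>j,\qquad
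\mu_a-\mu_j\ge 3\eta \quad \text{for }a<j_-.
$$

We claim that $Y=\limsup y_l$ is finite. Otherwise $y_l\to -\infty$. For a
given $N$, let $l$ be the last index at which the sequence
$$
\varphi_l=y_l+\eta \min (l,N)+\sum_{k\le l}\eps_k
$$
is maximal. Then $y_{l'}+\eps_{l'}<y_l$ for $l'>l$, while for $l'<l$
$$
y_{l'}+\eps_{l'}\le y_l+\eta (l-l')+\sum_{k=l'}^l\eps_k.
$$
As $S<\infty$, the last sum is at most $\eta (l-l')$ for all $l'<l$, once
$l$ exceeds a number $l_1$ independent of $N$. In that case \eqref{alt2}
fails. Enlarging $l_1$ if necessary, we see that either $l\le l_1$ or
\eqref{alt3} holds. In both cases $\max \varphi_l$ is bounded independently
of $N$. Letting $N\to \infty$ we get $z_l\le (s-\eta )l+c$ for all $l$,
contrary to the definition of $s$.

3) Let $l$ be large and $y_l\ge Y-\eta$. Then \eqref{alt3} fails, so
\eqref{alt2} holds. The index $a$ in it is bounded, because
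$y_{l'}+\eps_{l'}$ is bounded above and $\mu_a\to \infty$. Thus $l'$ is
large too, and $y_{l'}+\eps_{l'}<Y+2\eta$. By the choice of $\eta$ this
forces $j_-\le a<j_+$. Therefore $s$ is a slope of length
$\ell =j_+-j_-$, and
$$
y_{l'}\ge y_l-\eps_{l'}\quad \text{for some $l'$ with }l<l'\le l+\ell .
$$

Given $0<\delta \le \eta /2$, start from a large $l$ with
$y_l\ge Y-\delta$ and $\sum_{k>l}\eps_k\le \delta$, and repeat this step.
We obtain an infinite increasing sequence of indices, with gaps at most
$\ell$, along which $y_l\ge Y-2\delta$. Hence
$\max_{n\le l<n+\ell }y_l\to Y$. $\quad \blacksquare$

\subsection{{\it Equations with Two-Sided Coefficients}}

The {\it leading pair} of a non-zero series $Q$ is $(k,\nu )$, where
$k=\ord Q$ and $\nu$ is the valuation of the coefficient of $t^{q^k}$.
Leading pairs are ordered lexicographically. Consider an operator
\begin{equation}\label{two}
w\longmapsto \sum_rP_r\circ w\circ Q_r,
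\end{equation}
where the sum is finite and non-empty, $P_r,Q_r\in \RH$ are non-zero, and
{\it the leading pairs $(k_r,\nu_r)$ of the $Q_r$ are distinct}. Put
$i_r=\ord P_r$, $e_r=i_r+k_r$, $k_*=\min k_r$, and
$$
\Sigma_1=\{ (e_r,\nu_r):\ k_r=k_*\} ,\qquad \Sigma_2=\{ (e_r,k_r)\} .
$$

In the following proposition the $P_r$ may diverge as fast as the unknown
series does. This is what makes it applicable to nonlinear equations.

\begin{prop}
Let $u\in \RH$. Suppose that all the $Q_r$ converge, and that
$H_n(P_r)\le bH_n(u)$ for all $n,r$, with a constant $b\ge 1$. Let
$M>\max i_r$, $q^M\ge 4b$, and $w=\sum_{n\ge M}u_nt^{q^n}$. If
$g=\sum_rP_r\circ w\circ Q_r$ converges, then $u$ is of type {\rm (A)}, or
of type {\rm (B$_s$)} with $s$ a slope of $\Sigma_1$, or of type
{\rm (C$_\rho$)} with $\rho$ a slope of $\Sigma_2$. The step can be taken
equal to the length of the slope.
\end{prop}

{\it Proof}. Write $h_n=h_n(u)$, $H_n=H_n(u)$, $h_n^*=h_n(1+4bq^{-n})$. By
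\eqref{comp}, the bounded quantity $\tilde g_n$ is the sum of the terms
$$
\theta =\left( \tilde P_{r,i}^{\,q^{-l}}\,\tilde u_l\,Q_{r,k}\right)^{q^{-k}},
\qquad i+l+k=n,\quad i\ge i_r,\ l\ge M,\ k\ge k_r.
$$
Here $Q_{r,k}$ is the coefficient of $t^{q^k}$ in $Q_r$, so that
$q^{-k}\log |Q_{r,k}|\le c$. We call a term {\it principal} if $i=i_r$ and
$k=k_r$. For such a term
\begin{equation}\label{princ}
q^{k_r}\log |\theta |=\log |\tilde u_{n-e_r}|-\nu_r+O(q^{-n}).
\end{equation}
For every term we have
\begin{equation}\label{term}
q^k\log |\theta |\le \max \left( h_l^*,\tfrac12H_i\right) +\log |Q_{r,k}|.
\end{equation}
Indeed, $\log |\tilde P_{r,i}^{\,q^{-l}}\tilde u_l|\le h_l+bq^{-l}H_i$.
This is at most $h_l^*$ if $H_i\le 4h_l$, and at most $\frac12H_i$
otherwise, because $bq^{-l}\le \frac14$.

1) Let the numbers $\lambda_a$ correspond to $\Sigma_2$, and let $j$ be a
corner. In any term $l=n-a$ with $a=i+k\ge e_r$, whence
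$k\ge k_r\ge \lambda_a$. Also $H_i=h_{n-a'}$ for some $a'\ge M+k>e_r$,
whence $k\ge \lambda_{a'-1}\ge \lambda_{a'}$. Thus \eqref{term} gives, for
each term, an estimate
$$
\log |\theta |\le c+q^{-k}h_{n-a}^*\quad \text{for some $a\le n$ with }
k\ge \lambda_a.
$$

Since $\lambda_{j-1}>\lambda_j$, the case $a=j$, $k=\lambda_j$ arises only
for the principal terms with $(e_r,k_r)=(j,\lambda_j)$. These have distinct
$\nu_r$. By \eqref{princ}, if $n$ is large and $h_{n-j}>1$, their absolute
values are distinct, and the logarithm of the absolute value of their sum
is at least $q^{-\lambda_j}h_{n-j}-c$. This sum equals $\tilde g_n$ minus
the other terms, so
$$
q^{-\lambda_j}h_{n-j}\le c+\max \Bigl\{ q^{-\lambda_j-1}h_{n-j}^*,\
\max_{a\ne j}q^{-\lambda_a}h_{n-a}^*\Bigr\} .
$$
For $h_{n-j}=1$ this is trivially true. For large $n$ we have
$q^{-1}h_{n-j}^*\le \frac34h_{n-j}$, so after increasing $c$ we obtain
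\begin{equation}\label{first}
q^{-\lambda_j}h_{n-j}\le c+\max_{0\le a\le n,\ a\ne j}q^{-\lambda_a}h_{n-a}^*.
\end{equation}
For the least corner, \eqref{first} gives $h_l\le cH_{l-1}$. Hence
$$
0\le \rho :=\limsup_{n\to \infty }\frac{\log h_n}n<\infty .
$$

2) Suppose that $\rho >0$. Put $z_n=\max (\log h_n,\rho n/2)$, so that
$\limsup z_n/n=\rho$. For finite $\lambda_a$ we have
$$
c+q^{-\lambda_a}h_l^*\le q^{z_l-\lambda_a+\eps_l},\qquad
\eps_l=O\bigl( q^{-l}+q^{-\rho l/2}\bigr) .
$$
Thus \eqref{trop}, with $s=\rho$, follows from \eqref{first} if
$z_{n-j}=\log h_{n-j}$, and it is obvious if $z_{n-j}=\rho (n-j)/2$. By the
Lemma, $\rho$ is a slope of $\Sigma_2$, and
$\max_{n\le l<n+\ell }(z_l-\rho l)$ has a finite limit. For large $n$ the
maximum is attained where $z_l=\log \log |\tilde u_l|$. This is
(C$_\rho$).

3) Suppose that $\rho =0$. Then $\sum q^{-l}h_l<\infty$, and in particular
$h_l^*-h_l\to 0$. Now let the $\lambda_a$ correspond to $\Sigma_1$, and let
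$j$ be a corner. By \eqref{term}, the terms with $k>k_*$ satisfy
$$
q^{k_*}\log |\theta |\le \tfrac12H_n+c.
$$
The terms with $k=k_*$ have $k_r=k_*$ and satisfy
$$
q^{k_*}\log |\theta |\le \max \left( h_l^*,\tfrac12H_n\right) -\nu_r,\qquad
\nu_r\ge \lambda_{n-l}.
$$

Among the terms with $k=k_*$ and $l=n-j$, exactly one has
$\nu_r=\lambda_j$, and it is principal. The rest have $\nu_r>\lambda_j$.
For them, if $n$ is large and $h_{n-j}>1$, the number $h_l^*-\nu_r$ is less
than the value \eqref{princ} for that principal term. Estimating the
principal term by $\tilde g_n$ and all the other terms, we find for large
$n$ that
\begin{equation}\label{second}
h_{n-j}-\lambda_j\le \max \Bigl\{ c+\tfrac12H_n,\
\max_{0\le a\le n,\ a\ne j}(h_{n-a}-\lambda_a+\eps_{n-a})\Bigr\} ,
\end{equation}
where $\eps_l=cq^{-l}h_l$. Again the case $h_{n-j}=1$ is trivial.

For the least corner $j$, \eqref{second} gives
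$H_l\le c+\max (H_{l-1},\frac12H_{l+j})$ for all $l\ge 1$. By induction,
$H_l\le c(l+1)+\frac12H_{l+j}$. Iterating this, we get
$$
H_l\le c\sum_{k=0}^{N-1}2^{-k}(l+kj+1)+2^{-N}H_{l+Nj}.
$$
The last summand tends to zero as $N\to \infty$, because $\rho =0$. Thus
$H_l=O(l)$, and by \eqref{second} the Lemma applies to $z_n=h_n$. It gives
(A) if $s=0$, and (B$_s$) if $s>0$. $\quad \blacksquare$

\section{LINEAR EQUATIONS}

\subsection{{\it Scalar Equations}}

The operator $\sigma$ commutes with $\tau$ and with constants. By
induction,
$$
\tau^jd^j=(\sigma -x)(\sigma -x^q)\cdots (\sigma -x^{q^{j-1}}).
$$
Applying $\tau^m$ to \eqref{eq} and renaming the right-hand side, we obtain
an equivalent equation
\begin{equation}\label{L}
Lu=\sum_{j=0}^mB_j(\tau )\sigma^ju=f,\qquad B_j,f\in \R .
\end{equation}
Conversely, $\sigma^j$ is a combination of $1,\tau d,\ldots ,\tau^jd^j$
with constant coefficients, so every equation \eqref{L} is of the form
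\eqref{eq}.

Assume that $L\ne 0$, and let $j_0$ be the least $j$ with $B_j\ne 0$. Put
$$
\Sigma (L)=\{ (\ord B_j,j):\ B_j\ne 0\} ,\qquad
\irr L=\ord B_{j_0}-\min_j\ord B_j.
$$
The slopes of $\Sigma (L)$ will be called the slopes of $L$. They lie in
$(0,m]$, and the sum of their lengths is the {\it irregularity} $\irr L$.

We regard $\DF$ as a vector space over $\K$ in which a scalar $\beta$ acts
by $u(t)\mapsto u(\beta t)$. This multiplies all reduced coefficients by
$\beta$ and commutes with $L$. Let
$$
V(L)=\{ u\in \RH :\ Lu\in \R \} /\R
$$
be the kernel of $L$ on $\RH /\R =\DF /\D$. Let $V_s(L)$ be its subspace
formed by the classes of Gevrey order $s$.

\begin{teo}\label{T1}
(i) A formal solution of \eqref{L} either converges or is of type
{\rm (B$_s$)}, where $s$ is a slope of $L$ and the step is its length.

(ii) $\dim V_s(L)$ is the sum of the lengths of the slopes not exceeding
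$s$, and $\dim V(L)=\irr L$. Every class in $V(L)$ contains a series $u$
for which $Lu$ is a polynomial.

(iii) All formal solutions of \eqref{L} converge, for every $f\in \R$, if
and only if $\irr L=0$.
\end{teo}

{\it Proof}. (i) The operator $L$ has the form \eqref{two}, with $P_j=B_j$
and $Q_j=x^jt$. The leading pairs are $(0,j)$, so $\Sigma_1=\Sigma (L)$,
and $\Sigma_2$ has no slopes. The sequences $H_n(B_j)$ are bounded.
Removing finitely many terms of $u$ changes $Lu$ by a convergent series.
Hence the Proposition applies.

(ii) Let $s>0$ not be a slope, and let $(i(s),j(s))$ be the unique point
$(i,j)$ of $\Sigma (L)$ at which $j+si$ is minimal. By \eqref{comp},
$$
\widetilde{(Lu)}_n=\sum_{i,j}\tilde B_{j,i}^{\,q^{i-n}}x^j\tilde u_{n-i}.
$$
There is $\gamma >0$ such that $j+si\ge j(s)+si(s)+\gamma$ for all other
pairs $(i,j)$ with $\tilde B_{j,i}\ne 0$. Let $X_s$ be the Banach space of
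series of order $\ge N$ with finite norm $\sup q^{-sn}|\tilde u_n|$. Given
a series $g$ of Gevrey order $s$, consider the equations
\begin{equation}\label{tail}
\widetilde{(Lu)}_n=\tilde g_n,\qquad n\ge N+i(s),
\end{equation}
for $u\in X_s$. Isolate the term with $(i,j)=(i(s),j(s))$ and divide by its
coefficient. Then \eqref{tail} becomes $u=g'+Tu$, with $g'\in X_s$ and
$\| T\| \le c^{q^{-N}}q^{-\gamma }$, where $c$ does not depend on $N$. So
for large $N$ the equations \eqref{tail} have a unique solution in $X_s$,
for every $g$.

Choose $s_0\in (0,s]$ smaller than all slopes, and take $N$ suitable for
both $s$ and $s_0$. Let
$$
W=\{ u\in X_s:\ \widetilde{(Lu)}_n=0\ \text{for }n\ge N+i(s_0)\} .
$$
By the unique solvability of \eqref{tail}, $\dim W=i(s_0)-i(s)$, which is
the sum of the lengths of the slopes less than $s$.

The natural mapping $W\to V_s(L)$ is injective, since a convergent element
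of $W$ lies in $X_{s_0}$ and vanishes by the uniqueness for $s_0$. To see
that it is surjective, represent a class by $u\in X_s$ with $Lu\in \R$.
Solve \eqref{tail} for $s_0$ with $g=Lu$. The solution $u'\in X_{s_0}$ has
$Lu'\in \R$, so it converges by (i) and the choice of $s_0$. Then
$u-u'\in W$ represents the given class.

This proves the dimension formula when $s>0$ is not a slope. By (i),
$V_s(L)=V_{s+\eta }(L)$ for any $s\ge 0$ and small $\eta >0$, and
$V(L)=V_s(L)$ for large $s$. The remaining assertions of (ii) follow, and
(iii) is a consequence of (ii). $\quad \blacksquare$

\medskip
By \eqref{modB}, every positive rational $s$ occurs, and the bound $s\le m$
is attained.

The criterion has another convenient form. Write
$L=\sum_i\Pi_i(\sigma )\tau^i$ with polynomials $\Pi_i$. Then $\irr L=0$ if
and only if the order of vanishing at $0$ of the first non-zero $\Pi_i$
does not exceed that of any other $\Pi_i$. This holds, in particular, if
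that polynomial does not vanish at $0$. In this special case the
eigenvalues $\Phi_n$ stay away from zero for large $n$, and the argument of
\cite{K1} does prove convergence.

For example, the hypergeometric equation of \cite{K5} is
$$
\{ (\tau d-a_1)(\tau d-a_2)-(\tau d-a_3)d\} u=0,\qquad a_1,a_2,a_3\in \K .
$$
After applying $\tau$ we get
$$
\Pi_0(X)=-(X-x)\bigl( X-(x+a_3)^q\bigr) ,\quad
\Pi_1(X)=\bigl( X-(x+a_1)^q\bigr) \bigl( X-(x+a_2)^q\bigr) .
$$
Its irregularity is $1$ if $a_3=-x$ and $a_1,a_2\ne -x$, and $0$ otherwise.

\subsection{{\it Systems}}

Now let $L$ be an $N_1\times N_2$ matrix of operators of the form
\eqref{L}, and let $f\in \R^{N_1}$. The spaces $V(L)$ and $V_s(L)$ are
defined as before, and $|\tilde u_n|$ means the maximum over the components
of $u$.

The entries of $L$ belong to the ring $\D [\sigma ]$ of polynomials in a
central variable over a skew field. It is a left and right principal ideal
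domain. Every rectangular matrix over such a ring can be brought to
diagonal form by invertible matrices on the left and on the right
(\cite{J}, Chapter 3). Thus
\begin{equation}\label{diag}
U_1LU_2=\diag (L_1,\ldots ,L_r,0,\ldots ,0),\qquad L_k\ne 0,
\end{equation}
with $U_1,U_2$ invertible over $\D [\sigma ]$. Multiplying $U_1$ by a power
of $\tau$, we may assume that the $L_k$ have coefficients in $\R$.

\begin{teo}\label{T2}
If $r<N_2$, then the system $Lu=0$ has formal solutions which are of no
Gevrey order. If $r=N_2$, then
$$
\dim V_s(L)=\sum_k\dim V_s(L_k),\qquad \dim V(L)=\sum_k\irr L_k,
$$
and every divergent formal solution of $Lu=f$ satisfies
$$
0<\limsup_{n\to \infty }q^{-sn}|\tilde u_n|<\infty
$$
for a slope $s$ of one of the $L_k$. In particular, all formal solutions
converge, for every $f$, if and only if
\begin{equation}\label{crit}
r=N_2,\qquad \irr L_1=\cdots =\irr L_r=0.
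\end{equation}
\end{teo}

{\it Proof}. For $A\in \D$ and $u\in \DF$, formula \eqref{comp} gives
$$
|\widetilde{(A\circ u)}_n|\le c\max_{l\le n-\ord A}|\tilde u_l|,
$$
with $c$ independent of $n$. Therefore the matrices $U_1^{\pm 1}$,
$U_2^{\pm 1}$ preserve the condition $|\tilde u_n|=O(q^{sn})$ for $s\ge 0$,
and the condition $|\tilde u_n|=o(q^{sn})$ for $s>0$.

If $r<N_2$, take $u=U_2(0,\ldots ,0,y)^{\mathrm T}$, where $y$ is of no
Gevrey order and $\ord y$ is so large that $u\in \RH^{N_2}$. If $r=N_2$,
then $U_2$ induces isomorphisms $\bigoplus V(L_k)\to V(L)$ and
$\bigoplus V_s(L_k)\to V_s(L)$. It remains to apply Theorem \ref{T1} to the
classes of the components of $U_2^{-1}u$, and to take the largest of the
resulting slopes. $\quad \blacksquare$

\subsection{{\it Solutions with a Given Asymptotic Expansion}}

An $\F$-linear function $y$ on a disk about the origin in $\K$ has the
{\it asymptotic expansion} $u\in \DF$ if for every $N$
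$$
\Bigl| y(t)-\sum_{n<N}u_nt^{q^n}\Bigr| =O\bigl( |t|^{q^N}\bigr) ,\qquad
t\to 0.
$$
Such a function is continuous, being additive and continuous at $0$. It is
called {\it flat} if $u=0$. The ring $\D [\sigma ]$ acts on the germs of
these functions, compatibly with their expansions.

\begin{teo}\label{T3}
(i) Every formal solution of a system $Lu=f$ is the asymptotic expansion of
a continuous $\F$-linear solution defined on a disk about the origin in
$\K$.

(ii) The condition \eqref{crit} holds if and only if, for every $f$, each
solution with an asymptotic expansion in $\RH^{N_2}$ is holomorphic near
the origin.
\end{teo}

{\it Proof}. (i) By \eqref{diag} we may assume that the system is diagonal.
Its zero rows are satisfied, since a formal solution exists. So it suffices
to prove two facts: every formal series is an asymptotic expansion, and a
non-zero scalar operator $L$ is surjective on flat germs.

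For any disk $\{ |t|\le R\}$ there is an $\F$-linear projection $\chi$ of
$\K$ onto it, and automatically $|\chi (t)|\le |t|$. We use such
projections as cut-off functions in Borel's construction. Given $u$, let
$\chi_n$ project onto a disk whose radius $R_n$ satisfies
$|u_n|R_n^{q^n-q^{n-1}}\le 1$. Then
$|u_n\chi_n(t)^{q^n}|\le |t|^{q^{n-1}}$. Hence $\sum u_n\chi_n(t)^{q^n}$
converges for $|t|<1$ and has the expansion $u$.

Next, let $j_1$ be the least $j$ for which $\ord B_j$ is minimal. The
operators $B_{j_1}$ and $\sigma$ are bijective on flat germs, and
$$
B_{j_1}^{-1}\sigma^{-j_1}L=I-T,\qquad T=\sum_{0<|j|\le m}C_j\sigma^j,
$$
where $C_j\in \R$, and $\ord C_j\ge 1$ for $j<0$. Fix $c_0$ such that for
$v(y)\ge c_0$ the series $C_j(y)$ converge, and
\begin{equation}\label{Cj}
v(C_j(y))\ge v(y)-c_0\quad (j>0),\qquad
v(C_j(y))\ge qv(y)-c_0\quad (j<0).
\end{equation}

We have to solve $z=g+Tz$ for a flat $g$. Flatness means that
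$v(g(t))/v(t)\to \infty$ as $t\to 0$. For a large $\xi_0$ and
$\xi \ge \xi_0$ put
$$
\omega (\xi )=\min \Bigl\{ \sqrt \xi ,\
\inf_{\xi \le v(t)<\infty }\frac{v(g(t))}{v(t)}\Bigr\} ,\qquad
\gamma (\xi )=\int_{\xi_0}^\xi \omega .
$$
The function $\omega$ is positive, non-decreasing and unbounded. Hence
$v(g(t))\ge \gamma (v(t))$, and the functions $\gamma (\xi )/\xi$ and
$\gamma (\xi +1)-\gamma (\xi )$ tend to infinity. So does
$$
q\gamma (\xi -m)-\gamma (\xi )\ge (q-1)\gamma (\xi )-qm\sqrt \xi .
$$
Choose $\xi_1\ge \xi_0+m$ such that for $\xi \ge \xi_1$
\begin{equation}\label{gam}
\gamma (\xi -m)\ge c_0,\qquad
\min \{ \gamma (\xi +1),\ q\gamma (\xi -m)\} \ge \gamma (\xi )+c_0+1.
\end{equation}

Let $\chi$ project onto $\Omega =\{ v(t)\ge \xi_1\}$, and put
$$
(T'z)(t)=\sum_jC_j\bigl( z(\chi (x^jt))\bigr) ,\qquad t\in \Omega .
$$
Suppose that $v(z(t))\ge \gamma (v(t))+k$ on $\Omega$, with $k\ge 0$. Then
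$v(z(\chi (x^jt)))\ge \gamma (v(t)+j)+k$. By \eqref{Cj} and \eqref{gam},
$T'z$ is defined, and $v((T'z)(t))\ge \gamma (v(t))+k+1$. Therefore
$z=\sum_{k\ge 0}(T')^kg$ converges uniformly on $\Omega$ to a flat
$\F$-linear function with $z=g+T'z$. Finally, $(T'z)(t)=(Tz)(t)$ for
$v(t)\ge \xi_1+m$.

(ii) If \eqref{crit} fails, apply (i) to a divergent formal solution. If
\eqref{crit} holds, the expansion of a solution converges, and it remains
to show that a flat solution of $Lz=0$ vanishes near the origin. By
\eqref{diag} we may take $L$ scalar with $\irr L=0$. Then $j_1=j_0$, so $T$
contains only terms with $j>0$. Let $N>c_0$, and take a disk on which
$z=Tz$ and $v(z(t))\ge \max (c_0,Nv(t))$. By \eqref{Cj} and induction,
$v(z(t))\ge Nv(t)+k(N-c_0)$ on this disk for every $k$. Thus $z=0$ there.
$\quad \blacksquare$

\section{STRONGLY NONLINEAR EQUATIONS}

Let $E$ be a field with $K\subset E\subset \K$. A {\it composition
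polynomial} over $E$ is a finite sum $F(X)$ of monomials
$$
A_0\circ X\circ A_1\circ X\circ \cdots \circ X\circ A_k,\qquad k\ge 0,
$$
where the $A_i\in \D$ have coefficients in $E$. The degree of the sum is
the largest $k$ in it. We view $F$ as a mapping $\DF \to \DF$, and call it
non-trivial if this mapping is not identically zero. Since
$$
du=t^{1/q}\circ \bigl( u\circ (xt)-(xt)\circ u\bigr) ,
$$
all the nonlinear equations described in the Introduction have the form
$F(u)=0$.

\begin{teo}\label{T4}
(i) Let the residue field of $E$ be $\F$. If $u\in \RH$ has coefficients in
$E$ and satisfies a non-trivial equation $F(u)=0$ over $E$, then $u$ is of
type {\rm (A)}, {\rm (B$_s$)} or {\rm (C$_\rho$)}, with rational $s$ or
$\rho$. All positive rational values of $s$ and of $\rho$ occur.

(ii) Let $E$ be complete, with a residue field larger than $\F$. Then there
is a non-trivial equation over $E$ which, for any real sequence $(R_n)$,
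has a formal solution over $E$ with $|u_n|>R_n$ for infinitely many $n$.
\end{teo}

{\it Proof}. (i) The last assertion follows from \eqref{modB} and
\eqref{modC}. For the first, we may replace $E$ by its perfect closure,
which has the same residue field. Write $u_{<N}=\sum_{n<N}u_nt^{q^n}$.
Substitute $X=u_{<N}+t^{q^N}\circ X'$, which is a bijection of $\DF$, and
compose $F$ on the right with $t^{q^N}$. For large $N$ we get a non-trivial
equation with all $A_i\in \R$. It is satisfied by the series $u'$ with
$\tilde u_n'=\tilde u_{n+N}$, and this shift preserves the types of growth.
So we consider only polynomials with $A_i\in \R$.

As in the classical proofs of Maillet's theorem \cite{Ma,M2}, we first pass
to a simplest equation. Among the non-trivial polynomials vanishing at $u$,
let $F$ have the least degree. Replacing $X$ by $Y$ in each monomial, one
place at a time from right to left, we obtain an identity
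\begin{equation}\label{tele}
F(X)-F(Y)=\sum_r\PP_r(X)\circ (X-Y)\circ \QQ_r(Y),
\end{equation}
where the $\PP_r$ have smaller degrees than $F$. After expressing them
through a basis of their span, we may assume that the mappings $\PP_r$ are
linearly independent over $\F$. This property and \eqref{tele} are
preserved by the transformations
\begin{equation}\label{move}
(\QQ_r,\PP_{r'})\longmapsto
(\QQ_r-\alpha \QQ_{r'},\ \PP_{r'}+\alpha \PP_r),\qquad
r\ne r',\ \alpha \in \F .
\end{equation}

Suppose that $\QQ_r(u)$ and $\QQ_{r'}(u)$ are non-zero and have the same
leading pair. The ratio of their first coefficients is then a unit of $E$.
By the assumption on the residue field, it is congruent to some
$\alpha \in \F$. With this $\alpha$, the transformation \eqref{move} either
annihilates $\QQ_r(u)$ or increases its leading pair. The $\F$-span of the
$\QQ_r(u)$ is a finite set. Hence, after finitely many steps, the non-zero
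$\QQ_r(u)$ have distinct leading pairs.

Each $\PP_r$ is non-trivial, so $\PP_r(u)\ne 0$ by the minimality of the
degree. The set $\Lambda =\{ r:\ \QQ_r(u)\ne 0\}$ is non-empty, since
otherwise \eqref{tele} with $Y=u$ would give $F(X)=0$ for all $X$. Thus the
linearization
\begin{equation}\label{lin}
w\longmapsto \sum_{r\in \Lambda }\PP_r(u)\circ w\circ \QQ_r(u)
\end{equation}
is an operator of the form \eqref{two}. Let $e_r$, $\Sigma_1$, $\Sigma_2$
correspond to it.

Let $W$ be the $\F$-span of all the $\PP_r(u)$, again a finite set. By
\eqref{H} there is $b\ge 1$ such that $H_n(P)\le bH_n(u)$ for all $P\in W$
and all $n$. Choose $M$ with $q^M\ge 4b$, greater than the orders of all
non-zero $P\in W$ and than all $e_r$, $r\in \Lambda$. Taking $X=u$,
$Y=u_{<M}$ in \eqref{tele}, and putting $w=u-u_{<M}$, we find that
\begin{equation}\label{exact}
\sum_r\PP_r(u)\circ w\circ \QQ_r(u_{<M})=-F(u_{<M})\in \R .
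\end{equation}

The series $\QQ_r(u_{<M})$ converges and differs from $\QQ_r(u)$ by a
series of order $\ge M$. So for $r\in \Lambda$ it has the same leading pair
as $\QQ_r(u)$, while for $r\notin \Lambda$ its order is at least $M$. Apply
the transformations \eqref{move} to the summands with $r\notin \Lambda$
until their non-zero right factors have distinct leading pairs, and omit
the zero summands. The left factors remain in $W$, and these right factors
keep orders $\ge M$.

Now \eqref{exact} satisfies all the conditions of the Proposition. The
summands with $r\notin \Lambda$ add nothing to $\Sigma_1$. To $\Sigma_2$
they add only points with both coordinates $\ge M$, which do not affect the
slopes. Hence $u$ is of type (A), or (B$_s$) with $s$ a slope of
$\Sigma_1$, or (C$_\rho$) with $\rho$ a slope of $\Sigma_2$.

(ii) The residue field of $E$ is algebraic over $\F$. By Hensel's lemma,
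$E$ contains a root of unity $\zeta \notin \F$, say $\zeta^N=1$. For any
formal series $g=t+\sum_{n\ge 1}g_nt^{q^n}$ over $E$, the series
$u=g\circ (\zeta t)\circ g^{-1}$ satisfies the non-trivial equation
$$
\underbrace{u\circ \cdots \circ u}_N=t.
$$
Comparing coefficients in $u\circ g=g\circ (\zeta t)$ we get
$$
u_n=(\zeta^{q^n}-\zeta )g_n-\sum_{0<i<n}u_ig_{n-i}^{q^i},\qquad n\ge 1.
$$
We have $\zeta^{q^n}\ne \zeta$ for infinitely many $n$. Choosing the $g_n$
successively, we can give $u_n$ any prescribed values in $E$ for all these
$n$. $\quad \blacksquare$

\medskip
The proof also gives a convergence test in the situation of (i). The
minimality of the degree was used only to ensure that the linearization is
non-zero. For any $F$ with $A_i\in \R$ and $F(u)=0$, make the leading pairs
distinct as above, and let $\Lambda$ consist of those $r$ for which both
$\PP_r(u)$ and $\QQ_r(u)$ are non-zero. If $\Lambda \ne \varnothing$, the
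rest of the argument applies after the summands with $\PP_r(u)=0$ are
omitted from \eqref{exact}. Thus $s$ or $\rho$ is a slope of the
corresponding set for \eqref{lin}. In particular, $u$ converges if the
summand of \eqref{lin} with the least leading pair also has the least
$e_r$, since then neither set has a slope. For a linear equation this is
exactly the condition $\irr L=0$.

\begin{thebibliography}{99}
\bibitem{BB}
J.-P. B\'ezivin and A. Boutabaa, Sur les \'equations fonctionnelles
$p$-adiques aux $q$-diff\'erences, {\it Collect. Math.} {\bf 43} (1992),
125--140.
\bibitem{C}
L. Carlitz, On certain functions connected with polynomials in a Galois
field, {\it Duke Math. J.} {\bf 1} (1935), 137--168.
\bibitem{DV}
L. Di Vizio, An ultrametric version of the Maillet--Malgrange theorem for
nonlinear $q$-difference equations, {\it Proc. Amer. Math. Soc.} {\bf 136}
(2008), 2803--2814; arXiv:0709.2464.
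\bibitem{J}
N. Jacobson, {\it The Theory of Rings}, Amer. Math. Soc., New York, 1943.
\bibitem{K1}
A. N. Kochubei, Differential equations for $\F$-linear functions, {\it J.
Number Theory} {\bf 83} (2000), 137--154; arXiv:math/9911075.
\bibitem{K2}
A. N. Kochubei, Differential equations for $\F$-linear functions, II:
Regular singularity, {\it Finite Fields Appl.} {\bf 9} (2003), 250--266.
\bibitem{K3}
A. N. Kochubei, Strongly nonlinear differential equations with Carlitz
derivatives over a function field, {\it Ukrainian Math. J.} {\bf 57}
(2005), 794--805.
\bibitem{K4}
A. N. Kochubei, Hypergeometric functions and Carlitz differential equations
over function fields, in: {\it Arithmetic and Geometry around
Hypergeometric Functions}, Progr. Math. 260, Birkh\"auser, Basel, 2007,
163--187; arXiv:math/0504007.
\bibitem{K5}
A. N. Kochubei, Evolution equations and functions of hypergeometric type
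over fields of positive characteristic, arXiv:math/0510481.
\bibitem{Ma}
E. Maillet, Sur les s\'eries divergentes et les \'equations
diff\'erentielles, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 20} (1903),
487--518.
\bibitem{M1}
B. Malgrange, Sur les points singuliers des \'equations diff\'erentielles,
{\it Enseign. Math.} {\bf 20} (1974), 147--176.
\bibitem{M2}
B. Malgrange, Sur le th\'eor\`eme de Maillet, {\it Asymptotic Anal.}
{\bf 2} (1989), 1--4.
\bibitem{R}
J.-P. Ramis, Th\'eor\`emes d'indices Gevrey pour les \'equations
diff\'erentielles ordinaires, {\it Mem. Amer. Math. Soc.} {\bf 48} (1984),
No. 296.
\bibitem{W}
W. Wasow, {\it Asymptotic Expansions for Ordinary Differential Equations},
Interscience, New York, 1965.
\end{thebibliography}
\end{document}
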